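# Dimensional reduction in numerical relativity: A convergent modified Cartoon method of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the modified Cartoon method for $D$ dimensional spacetimes with $SO(D-d)$ isometry as a finite difference scheme. With centered stencils of any order and no dissipation, the regularization of Cook et al. has modes in the lapse sector that grow like $e^{ct/h}$, where $h$ is the grid spacing, precisely when $D-d\ge6$. We replace it with closed-form summation-by-parts operators. They exist for every even order and every dimension, have a diagonal norm and the standard stencil width, and keep their accuracy up to the axis. For tensor fields of any rank they give an energy estimate. We deduce that the semi-discrete method converges to smooth solutions of the nonlinear Einstein equations in symmetric hyperbolic form, at any prescribed order and uniformly up to the axis.

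## 1. Introduction

Simulations of higher-dimensional spacetimes are affordable only if symmetry reduces the computational domain. The Cartoon method [2] achieves this for rotational symmetry while retaining Cartesian tensor components. Its modified version [3,4] replaces derivatives transverse to the domain with algebraic expressions. Cook, Figueras, Kunesch, Sperhake and Tunyasuvunakool [1] derived the resulting Baumgarte-Shapiro-Shibata-Nakamura (BSSN) equations for general $SO(D-d)$ symmetry and regularized them on the axis $z=0$. They tested the scheme in $D=7$ and noted that its robustness was known only empirically. The method has since been used for black-hole collisions up to $D=10$ [5] and for black strings in modified gravity [6].

The axis is a known source of instability. Frauendiener [7] found growing modes in numerically computed spectra of several axisymmetric schemes. A standard remedy is summation by parts (SBP) [8], which Calabrese and Neilsen [9] applied to axisymmetry at second order. Gundlach, Martín-García and Garfinkle [10] constructed second and fourth-order SBP operators for the radial wave equation in any dimension; see also [11].

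The closest work to ours is that of Vretinaris and Schnetter [12], who give a general procedure and explicit operators up to order six. Beyond second order, both [10] and [12] keep the standard gradient stencil and use a non-diagonal norm for odd fields. The authors of [12] report an unsuccessful search for fully accurate operators with diagonal norms and suggest that none may exist. Nonlinear convergence has been studied for periodic SBP schemes [13] and for the spherically symmetric Einstein-scalar system [14]. We know of no such theorem for the Cartoon method.

We obtain three results.

1. We find the exact dimension at which the lapse sector of the scheme in [1] acquires exponentially growing modes (Theorem 1).
2. By letting the gradient stencil vary with position, we construct diagonal-norm SBP operators of every even order, with no loss of accuracy at the axis (Theorem 2). A diagonal norm common to all components is what allows us to treat the $1/z$ couplings between tensor components.
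3. We prove convergence of the resulting Cartoon method for quasilinear symmetric hyperbolic systems (Theorem 3).

Section 2 fixes the notation and analyzes the existing regularization. The new operators are constructed in Sec. 3 and used for the dimensional reduction in Sec. 4. In Sec. 5 we apply the result to the generalized harmonic and BSSN equations, and we conclude in Sec. 6. Two appendices contain the longer calculations.

## 2. $SO(D-d)$ symmetry in the modified Cartoon method

### 2.1. Coordinates and tensor components

As in [1], the spatial coordinates are $X^I=(x^{\hat i},z,w^a)$. There are $d-1$ coordinates $x^{\hat i}$ and
$$n=D-d-1\ge1$$
coordinates $w^a$. The group $SO(n+1)$ rotates $(z,w^a)$.

We collect the Cartesian components of all fields in a vector $u$ in a Euclidean space $V$, on which a rotation $R$ acts by an orthogonal matrix $\varrho(R)$. A field is *invariant* if $u(RX)=\varrho(R)u(X)$. On the computational domain $w^a=0$, $z>0$, it takes values in the subspace $V_0$ fixed by the rotations of the $w^a$ among themselves.

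Let $\Omega_a$ be the antisymmetric generator of the rotation that turns the $z$ direction toward the $w^a$ direction. For tensors of any rank, the first-derivative Cartoon relations read
$$\partial_a u=\frac1z\,\Omega_a u .\tag{1}$$
For one fixed $a$, set $\Sigma=\exp(\pi\Omega_a)$ and $\Pi_\pm=(1\pm\Sigma)/2$. The matrix $\Sigma$ is a symmetric involution that preserves $V_0$. The components $\Pi_+u$ are even in $z$ and the components $\Pi_-u$ are odd. Integrating $\partial_\varphi e^{\varphi\Omega_a}$ from $0$ to $\pi$ gives
$$|\Pi_-u|\le\tfrac\pi2|\Omega_au| .\tag{2}$$
Axisymmetry is the case $n=1$, $V_0=V$, and needs no separate treatment.

### 2.2. The regularization at $z=0$

Let $D_1$ and $D_2$ be the standard centered first and second differences of even order $p$ for unit spacing. On the grid $z_j=jh$, the prescription of [1] gives the Laplacian of a scalar $\phi(z)$ as $h^{-2}L\phi$, where $\phi_{-j}=\phi_j$ and
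$$(L\phi)_j=(D_2\phi)_j+\frac nj(D_1\phi)_j\quad(j\ne0),\qquad (L\phi)_0=(n+1)(D_2\phi)_0 .\tag{3}$$

Linearize the BSSN equations of [1] about Minkowski spacetime, with perturbations depending only on $t$ and $z$. The lapse and the trace $K$ of the extrinsic curvature then form the closed subsystem
$$\partial_t\,\delta\alpha=-3K,\qquad \partial_tK=-h^{-2}L\,\delta\alpha .$$
A solution of $L\phi=-\lambda\phi$ gives modes proportional to $\exp(\pm i\sqrt{3\lambda}\,t/h)$. One of them grows exponentially unless $\lambda\in[0,\infty)$.

**Theorem 1.** *For every even order $p$, the equation $L\phi=-\lambda\phi$ has a nonzero bounded even solution with $\lambda\notin[0,\infty)$ if and only if $n\ge5$. These solutions decay exponentially in $|j|$.*

The proof is in Appendix A. For example, when $p=2$ and $n=6$, the rows $j=0,1,2$ of (3) give $\lambda^3-18\lambda^2+90\lambda-140=0$, which has the roots $\lambda\approx3.53\pm0.59\,i$.

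For $d=3$ the instability begins at $D=9$, whereas the test in [1] has $n=3$. The theorem concerns the scheme without dissipation, so it does not exclude successful evolutions with additional stabilization.

## 3. Difference operators in the quasi-radial direction

### 3.1. An example

For even $f$ and odd $g$, the operators $f'$ and $\operatorname{div}g=g'+ng/z$ are minus each other's adjoints for the measure $z^n\,dz$. We want to keep this property on the grid. For $n=1$, nodes $j=1,2,\dots$ and weights $\omega_j=j$, take
$$(Gf)_j=\frac{j+1}{2j+1}(f_{j+1}-f_j)+\frac{j-1}{2j-1}(f_j-f_{j-1}).$$
Minus its adjoint is
$$(\tilde Gg)_j=\frac{j+1}{2j+1}(g_{j+1}+g_j)-\frac{j-1}{2j-1}(g_j+g_{j-1}).$$
Here $G$ is exact on $1$ and $z^2$, and $\tilde G$ is exact on $z$. Both tend to the centered difference as $j\to\infty$, and neither uses a value on the axis.

### 3.2. The general construction

Fix the order $2r$ and nodes $\zeta_j=\zeta_1+j-1$, $j\ge1$, with $\zeta_1\in\{0,\frac12,1\}$. The physical grid is $z_j=h\zeta_j$. Choose weights $\omega_j>0$, equal to $\zeta_j^n$ for large $j$, and define
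$$\epsilon_k=\sum_j(\omega_j-\zeta_j^n)\zeta_j^{2k}-\frac{B_{n+2k+1}(\zeta_1)}{n+2k+1},$$
where $B_m$ are the Bernoulli polynomials. We require
$$\epsilon_k=0\quad\text{for all integers }k\ge0\text{ with }n+2k\le2r-2 .\tag{4}$$
This is the Euler-Maclaurin condition for a quadrature of order $2r$. The link between SBP norms and quadrature is well known [15].

For $\zeta_1\neq0$, the plain weights $\omega_j=\zeta_j^n$ satisfy (4) whenever $n$ is even or $n\ge2r-1$. At fourth order only $n=1$ needs a correction, for instance $\omega_1=13/12$ if $\zeta_1=1$.

Admissible weights exist in all cases. If $\zeta_1=0$, first choose any $\omega_1>0$. Then solve (4) by changing the weights at $j=N,2N,\dots$, using one node per condition. This is a Vandermonde system in $(\zeta_j/N)^2$. Its solution stays bounded as $N\to\infty$, so the weights are positive for large $N$.

Let $\mathcal P_+$ and $\mathcal P_-$ denote the even and the odd polynomials of degree at most $2r$.

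**Theorem 2.** *Let $n,r\ge1$ and let the weights satisfy (4). There is a unique matrix $G$ with $G_{jk}=0$ for $|j-k|>r$ such that, with $\tilde G_{jk}=-\omega_kG_{kj}/\omega_j$,*
$$Gf=f'\quad(f\in\mathcal P_+),\qquad \tilde Gg=\operatorname{div}g\quad(g\in\mathcal P_-)\tag{5}$$
*at all nodes. It has the following properties.*

*(i) $G_{jk}$ and $\tilde G_{jk}$ differ by $O(1/j)$ from the coefficients of the centered difference of order $2r$.*

*(ii) For smooth even $f$ and smooth odd $g$, sampled at $z_j$, and $h\le1/(2r)$,*
$$|h^{-1}(Gf)_j-f'(z_j)|\le Ch^{2r}\sup\sum_{l=1}^{4r+3}|f^{(l)}|,$$
$$|h^{-1}(\tilde Gg)_j-\operatorname{div}g(z_j)|\le Ch^{2r}\sup\Big(|g/z|+\sum_{l=1}^{4r+3}|g^{(l)}|\Big).$$
*The suprema are over $|z-z_j|\le2$, and $C$ is independent of $j$ and $h$.*

*Proof.* For an odd polynomial $g$ and an even polynomial $f$, define the discrete flux
$$\Phi_j(g,f)=\sum_{i\le j}\omega_i\,(gf'+f\operatorname{div}g)(\zeta_i),\qquad\Phi_0=0 .$$
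For grid functions $f$ and $g$, let $\pi_jf\in\mathcal P_+$ interpolate $f$ at $\zeta_j,\dots,\zeta_{j+r}$. Let $\sigma_jg\in\mathcal P_-$ interpolate $g$ at $\zeta_{j+1},\dots,\zeta_{j+r}$. We define $G$ by the bilinear form
$$\sum_j\omega_jg_j(Gf)_j=\sum_j\omega_jg_j\,(\pi_jf)'(\zeta_j)+\sum_j\Phi_j\big(\sigma_jg,\ \pi_{j+1}f-\pi_jf\big).\tag{6}$$
Each term couples nodes at most $r$ apart.

If $f\in\mathcal P_+$, then $\pi_jf=f$ for all $j$, which gives the first relation in (5). If $g\in\mathcal P_-$ and $f$ has finite support, then $\sigma_jg=g$, and the last sum in (6) equals
$$-\sum_j(\Phi_j-\Phi_{j-1})(g,\pi_jf)=-\sum_j\omega_j\big[g_j(\pi_jf)'(\zeta_j)+f_j\operatorname{div}g(\zeta_j)\big].$$
The right side of (6) is therefore $-\sum_j\omega_jf_j\operatorname{div}g(\zeta_j)$, which gives the second relation.

For uniqueness, suppose the rows and columns with index below $j$ are known. The $r+1$ conditions from $\mathcal P_+$ determine the remaining $r+1$ entries of row $j$. The $r$ conditions from $\mathcal P_-$ then determine the remaining $r$ entries of column $j$. This recursion also computes $G$ in rational arithmetic.

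Properties (i) and (ii) are proved in Appendix B. ∎

The choice $\zeta_1=0$ gives diagonal-norm operators with a node at the origin, the type of grid used in [12]. Below we take $\zeta_1=1$ (vertex centered) or $\zeta_1=\frac12$ (cell centered), so that no values on the axis are evolved.

## 4. Dimensional reduction of symmetric hyperbolic systems

### 4.1. The $D$ dimensional equations and their discretization

We consider
$$H\,\partial_tu=A^I\partial_Iu+F .\tag{7}$$
The coefficients are smooth functions of $(t,X,u)$, with $u$ in an open invariant set $\mathcal U\subset V$. The matrices $H$ and $A^I$ are symmetric. For $u$ in compact subsets of $\mathcal U$, we assume that $H$ is uniformly positive definite and that the coefficients and all their derivatives are bounded.

The system is also assumed to be rotationally covariant. With $A(X,u;\xi)=A^I\xi_I$ and $\varrho=\varrho(R)$, this means
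$$A(RX,\varrho u;R\xi)=\varrho\,A(X,u;\xi)\,\varrho^T,\tag{8}$$
together with $H(RX,\varrho u)=\varrho H\varrho^T$ and $F(RX,\varrho u)=\varrho F$.

Choose even orders $p\le P$, and take $G$, $\tilde G$ and $\omega_j$ from Theorem 2 with $2r=P$. Let $\eta(z)$ be smooth, equal to 1 near $z=0$ and constant for large $z$. On a grid of spacing $h$ in $(x^{\hat i},z)$, define
$$\nabla_{\hat i}=\frac{D_1^{(\hat i)}}h,\qquad \nabla_a=\frac{\Omega_a}z,\qquad \nabla_z=\eta\left[\frac Gh\,\Pi_++\Big(\frac{\tilde G}h-\frac nz\Big)\Pi_-\right]+(1-\eta)\frac{D_1^{(z)}}h ,\tag{9}$$
where $D_1$ has order $p$. The scheme for a $V_0$-valued grid function $U$ is
$$H(U)\,\partial_tU=A^I(U)\nabla_IU+F(U).\tag{10}$$
By covariance, $H$, $A^{\hat i}$, $A^z$ and $\sum_aA^a\Omega_a$ preserve $V_0$, and $F\in V_0$. Hence (10) is well defined.

This is the modified Cartoon method with one change, the stencil for $\partial_z$. The simplest choice is $\eta\equiv1$, $P=p$. Alternatively, $\eta$ can be supported in a thin strip of fixed width around the axis, outside which the usual stencils are untouched.

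We use the inner product $\langle e,e'\rangle=h^{D-1}\sum\omega_j\,e\cdot e'$, summed over the grid. Its norm satisfies
$$\max|e|\le Ch^{-(D-1)/2}\|e\| .\tag{11}$$

### 4.2. The energy estimate

**Lemma 1.** *Let $U$ take values in a compact subset of $\mathcal U$. Suppose that its values at neighboring grid points differ by $O(h)$ and that $|\Omega_aU|=O(z)$. Then, for small $h$ and all $V_0$-valued $e$ of finite norm,*
$$|\langle e,A^I(U)\nabla_Ie\rangle|\le C\|e\|^2,$$
*with $C$ independent of $h$.*

*Proof.* Ratios of neighboring weights are bounded, so a banded matrix with bounded entries has bounded operator norm. It suffices to show that the self-adjoint part of $A^I\nabla_I$ is such a matrix.

The operator $\nabla_{\hat i}$ is skew-adjoint. The self-adjoint part of $A^{\hat i}\nabla_{\hat i}$ is thus $\frac12[A^{\hat i},\nabla_{\hat i}]$, whose entries are $O(h)\,O(1/h)$. On the support of $1-\eta$, the factor $1/z$ is bounded and neighboring weights have ratio $1+O(h)$. The same argument therefore applies to $(1-\eta)(A^zD_1^{(z)}/h+A^a\Omega_a/z)$.

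For the remaining part, define
$$\mathcal S=\frac{G+\tilde G}{2h},\qquad\mathcal K=\frac{G-\tilde G}h+\frac nz .$$
The operator $\mathcal S$ is skew-adjoint with entries $O(1/h)$. The operator $\mathcal K$ is self-adjoint, with entries $O(1/z)$ by Theorem 2(i). The remaining part is $\eta$ times
$$A^z\mathcal S+\frac1z\Big(A^a\Omega_a-\frac n2A^z\Big)+\frac12A^z\Sigma\,\mathcal K .\tag{12}$$
The factor $\eta$ does not affect the following bounds, and we omit it.

The first term of (12) again gives a bounded commutator.

For the second, differentiate (8) along the rotation generated by $\Omega_a$, with $\xi$ pointing in the $w^a$ direction. With no sum over $a$,
$$[\Omega_a,A^a]=-A^z+\frac{\partial A^a}{\partial u}\cdot\Omega_aU+z\frac{\partial A^a}{\partial w^a}=-A^z+O(z).$$
Summing over $a$ shows that the symmetric part of $A^a\Omega_a$ is $\frac n2A^z+O(z)$. The second term of (12) therefore has bounded symmetric part.

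For the third, apply (8) to the rotation by $\pi$ and use (2). This gives
$$\Sigma A^z(X,U)\Sigma=-A^z(RX,\Sigma U)=-A^z(X,U)+O(z).$$
Hence $M=A^z\Sigma$ satisfies $M+M^T=O(z)$. It follows that
$$M\mathcal K+\mathcal KM^T=(M+M^T)\mathcal K+[\mathcal K,M^T]$$
has entries $O(z)\,O(1/z)+O(h)\,O(1/z)=O(1)$. ∎

If $H$ and $A^I$ are constant, $F=0$ and $\eta\equiv1$, every remainder in this proof vanishes. The energy $\langle U,HU\rangle$ is then conserved exactly, for every dimension, order and tensor rank.

### 4.3. Convergence

**Theorem 3.** *Let $u$ be a smooth invariant solution of (7) for $0\le t\le T$, with values in a compact subset of $\mathcal U$ and with $\partial_Iu\in C^\infty([0,T];H^k(\mathbb R^{D-1}))$ for all $k$. Let $P>(D+1)/2$. For all sufficiently small $h$, the solution of (10) with $U=u$ at $t=0$ exists on $[0,T]$ and satisfies*
$$\|U-u\|\le Ch^p,\qquad\max|U-u|\le C\big(h^p+h^{P-(D-1)/2}\big).$$
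*In particular, for any even $p\ge2$, the choice $P\ge p+(D-1)/2$ gives convergence of order $p$ uniformly over all grid points.*

*Proof.* We follow Strang [16] in comparing $U$ with a corrected solution.

*Step 1: the corrected solution.* Write $D_1/h=\partial+\sum_{p\le k<P}c_kh^k\partial^{k+1}+O(h^P)$. Let $\nu$ be the unit vector pointing away from the axis. On $\mathbb R^{D-1}$ define
$$\partial^h_{\hat i}=\partial_{\hat i}+\sum_{p\le k<P}c_kh^k\partial_{\hat i}^{k+1},\qquad \partial^h_I=\partial_I+(1-\eta)\,\nu_I\sum_{p\le k<P}c_kh^k(\nu\cdot\partial)^{k+1}\quad(I=z,a),$$
where $\eta$ is evaluated at the distance from the axis. These operators are covariant. Their coefficients are smooth because $1-\eta$ vanishes near the axis.

Insert $v=u+\sum_{p\le k<P}h^ku_k$ into (7), with $\partial^h_I$ in place of $\partial_I$, and expand in $h$. The coefficient of $h^k$ is a linear symmetric hyperbolic equation for $u_k$, namely the linearization of (7) about $u$ with a source. The source is invariant, is built from $u$ and the earlier $u_l$, and lies in every Sobolev space.

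We solve these equations successively with zero initial data. The solutions are smooth, lie in every Sobolev space, and are invariant by uniqueness. The residual of $v$ is then $O(h^P)$ in every Sobolev norm. If $P=p$, we simply have $v=u$.

By (1), (2), Theorem 2(ii) and Taylor's theorem, $|\nabla_Iv-\partial_I^hv|$ is at most $Ch^P$ times local suprema of finitely many derivatives of $v$ of positive order. Sobolev's inequality on balls, together with invariance, bounds the grid norm of these suprema independently of $h$. Thus $v$ satisfies (10) up to a residual $\mathcal R$ with $\|\mathcal R\|\le Ch^P$.

*Step 2: the error.* The difference $e=U-v$ vanishes initially and satisfies
$$H(U)\,\partial_te=A^I(U)\nabla_Ie+\mathcal E,\qquad|\mathcal E|\le C|e|+|\mathcal R| ,\tag{13}$$
because $\partial_tv$ and $\nabla_Iv$ are bounded. For fixed $h$, this is a locally Lipschitz differential equation in the space of grid functions of finite norm.

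Consider the maximal time interval on which $\max|e|\le h$. There $U$ satisfies the hypotheses of Lemma 1, since $\Omega_av=z\,\partial_av$ and $z\ge h/2$. Equations (11) and (13) also show that $\partial_te$ is bounded, and hence so is $\partial_tH(U)$. Therefore
$$\frac d{dt}\langle e,H(U)e\rangle\le C\|e\|^2+\|\mathcal R\|^2 .$$
Gronwall's inequality gives $\|e\|\le Ch^P$, and (11) gives $\max|e|\le Ch^{P-(D-1)/2}$. The last bound is below $h/2$ for small $h$, so the interval extends to $T$. Finally, $v-u=O(h^p)$ in both norms. ∎

Values on the axis can be recovered for output by evaluating $\pi_1\Pi_+U$ at $z=0$. They obey the same pointwise error bound.

## 5. Application to the Einstein equations

We consider vacuum spacetimes with lapse $\alpha$, shift $\beta^I$ and spatial metric $\gamma_{IJ}$, and write $\partial_0=\partial_t-\beta^M\partial_M$. The symbol $\simeq$ denotes equality up to smooth functions of the undifferentiated variables and of prescribed gauge functions. The latter are assumed invariant, smooth and bounded with all derivatives.

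Both systems below are written in Cartesian tensor notation and are therefore covariant. The decay hypothesis of Theorem 3 admits the usual asymptotically flat falloff for all $D\ge4$.

### 5.1. Generalized harmonic formulation

Let $g$ be the spacetime metric, $\Psi_I=\partial_Ig$ and $\Theta=-\partial_0g/\alpha$. With prescribed gauge source functions, the equations take the well-known form [17,18]
$$\partial_0g\simeq0,\qquad\partial_0\Theta\simeq-\alpha\gamma^{IJ}\partial_I\Psi_J,\qquad\partial_0\Psi_I\simeq-\alpha\,\partial_I\Theta .$$
Multiplication by $H=\operatorname{diag}(1,1,\gamma^{IJ})$ gives the form (7), so Theorem 3 applies for all $D$ and $d$.

### 5.2. BSSN formulation

We take the BSSN variables $\chi,\tilde\gamma_{IJ},K,\tilde A_{IJ},\tilde\Gamma^I$ and equations of [1], with a prescribed shift and the slicing condition
$$\partial_0\alpha=-\alpha^2f(\alpha)K,\qquad f>1 .$$
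This includes the lapse condition of [1], $f=3/\alpha$, for $0<\alpha<3$. The following reduction is a $D$ dimensional variant of that of Beyer and Sarbach [19].

Introduce
$$\ell_I=\partial_I\ln\alpha,\qquad c_I=\partial_I\ln\chi,\qquad Y_{LIJ}=-\tfrac12\partial_L\tilde\gamma_{IJ},$$
and trade $\tilde\Gamma^I$ and $c_I$ for
$$Z_I=\tilde\gamma_{IM}\tilde\Gamma^M+\frac{D-3}2c_I-\ell_I,\qquad b_I=c_I+\frac{2\ell_I}{(D-1)f}.$$
The BSSN equations give
$$\partial_0\ell_I\simeq-\alpha f\,\partial_IK,\qquad\partial_0c_I\simeq\frac{2\alpha}{D-1}\partial_IK,\qquad\tilde\gamma_{IM}\partial_0\tilde\Gamma^M\simeq-2\alpha\frac{D-2}{D-1}\partial_IK .$$
Hence $\partial_0b_I\simeq0$ and $\partial_0Z_I\simeq\alpha(f-1)\partial_IK$. In the last equation we use the momentum constraint,
$$\tilde\gamma^{MN}\partial_M\tilde A_{NI}\simeq\frac{D-2}{D-1}\partial_IK .$$
Since $\tilde A_{IJ}$ and $Y_{LIJ}$ are trace-free in $IJ$, trace-free projections can be inserted or removed in front of their derivatives at the cost of lower-order terms.

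Set $\kappa=(D-1)(f-1)/(D-2)>0$. Every solution of the Einstein equations in this gauge then solves
$$\begin{aligned}
&\partial_0(\alpha,\chi,\tilde\gamma_{IJ},b_I)\simeq0,\\
&\partial_0K\simeq-\alpha\chi\,\tilde\gamma^{MN}\partial_M\ell_N,\qquad \partial_0\ell_I\simeq-\alpha f\,\partial_IK,\\
&\partial_0\tilde A_{IJ}\simeq\alpha\chi\big(\tilde\gamma^{MN}\partial_MY_{NIJ}+[\partial_{(I}Z_{J)}]^{\rm TF}\big),\\
&\partial_0Y_{LIJ}\simeq\alpha\,\partial_L\tilde A_{IJ},\qquad \partial_0Z_I\simeq\alpha\kappa\,\tilde\gamma^{MN}[\partial_M\tilde A_{NI}]^{\rm TF},
\end{aligned}$$
where the last projection acts on $NI$.

Take $H$ to be the identity on $(\alpha,\chi,\tilde\gamma_{IJ},b_I)$. On the other variables, take it to be the matrix of the quadratic form
$$K^2+\frac\chi f|\ell|^2+|\tilde A|^2+\chi|Y|^2+\frac\chi\kappa|Z|^2,$$
with indices contracted by $\tilde\gamma^{IJ}$. After multiplication by $H$, the couplings $K$–$\ell$, $\tilde A$–$Y$ and $\tilde A$–$Z$ each carry the same factor in both equations: $-\alpha\chi$, $\alpha\chi$ and $\alpha\chi$, respectively. The advection terms contribute the symmetric matrices $\beta^IH$. The system is thus of the form (7), and Theorem 3 applies.

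## 6. Conclusions

The regularized expressions of [1] are exact in the continuum. With centered differences and no dissipation, however, they produce exponentially growing grid modes for $D-d\ge6$, whatever the order of the stencils. Changing only the stencil for $\partial_z$ in a first-order formulation gives a Cartoon method with an energy estimate in every dimension and for every tensor rank. This method converges to smooth solutions of the nonlinear Einstein equations at any prescribed order, uniformly up to the axis. The underlying operators also show that diagonal norms are compatible with full accuracy at the origin at all orders.

Our results are analytic, and we report no simulations. They concern the semi-discrete equations on an unbounded uniform grid, with constants that depend on the dimension and the order. Theorem 3 requires a smooth solution and a first-order symmetric hyperbolic formulation. It does not cover puncture singularities or the second-order BSSN equations with a Gamma-driver shift, which remain open.

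## Appendix A. Spectrum of the regularized Laplacian

**Symbols.** Let $p=2r$, and let $-a(\theta)$ and $ib(\theta)$ be the Fourier symbols of $D_2$ and $D_1$. Both $b$ and $a'/2$ are odd trigonometric polynomials of degree $r$ equal to $\theta+O(\theta^{2r+1})$. Hence $b=a'/2$.

The function $1-b'$ is a polynomial of degree $r$ in $\sin^2(\theta/2)$ and is $O(\theta^{2r})$. Thus $b'=1-c\sin^{2r}(\theta/2)$, and $c>1$ because $b'$ has zero mean. It follows that $a''(\pi)\ne0$ and that $a'''<0$ on $(0,\pi)$. As $a'$ is concave there and vanishes at both ends, $a'>0$ on $(0,\pi)$.

The function $a'^2-2aa''$ vanishes at $0$ and has derivative $-2aa'''>0$. Therefore
$$d\mu=\frac1\pi\Big(1-\frac{2aa''}{a'^2}\Big)d\theta$$
is a positive measure on $(0,\pi)$. Set $a_*=a(\pi)$ and $y=a_*-a$. The moments $m_k=\int y^kd\mu$ are finite for all real $k\ge1$.

**The eigenvalue condition.** Let $\lambda\notin[0,a_*]$ and $q=n/2$. The rows $j\ne0$ of $L\phi=-\lambda\phi$ are equivalent to
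$$j\,[(D_2+\lambda)\phi]_j+n(D_1\phi)_j=0\quad\text{for all }j.$$
The Fourier transform of this equation is $[(\lambda-a)\hat\phi]'+qa'\hat\phi=0$. Its only distributional solutions are multiples of $(\lambda-a)^{q-1}$. This function is even, periodic and analytic, so $\phi$ decays exponentially.

The row $j=0$ requires
$$\int_0^\pi\big(\lambda-(n+1)a\big)(\lambda-a)^{q-1}d\theta=0 .$$
Put $\tau=1/(\lambda-a_*)$ and $\psi=(1+\tau y)^q-1$. The condition becomes $\int_0^\pi(1+\psi+2a\psi'/a')\,d\theta=0$. We integrate the last term by parts. The boundary terms vanish, since $a/a'\to0$ at $0$ and $\psi=O((\pi-\theta)^2)$ at $\pi$. The result is
$$\Delta(\tau):=1-\int\big[(1+\tau y)^q-1\big]d\mu=0 .$$

Negative $\lambda$ corresponds to $-1/a_*<\tau<0$, where $\Delta>1$. It remains to decide when $\Delta$ has non-real zeros.

**Even $n$.** Here $\Delta=1-\sum_{k=1}^q\binom qkm_k\tau^k$. For $q=1$ and $q=2$ its zeros are real. For $q\ge3$, if all zeros were real, Newton's inequalities would give $m_2^2\ge m_1m_3$. The Cauchy-Schwarz inequality gives $m_2^2<m_1m_3$, because $y$ is not constant. Non-real zeros therefore exist exactly when $n\ge6$.

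**Odd $n$.** For $n=1$ we have $\operatorname{Im}\Delta<0$ throughout the upper half plane, so there are no non-real zeros. For $n\ge3$, the function $\Delta$ is continuous on the closed upper half plane, and $\Delta\sim-m_q\tau^q$ at infinity. We follow its argument counterclockwise around a large half disk.

- For $\tau<-1/a_*$, we have $\operatorname{Im}\Delta=-\sin(\pi q)\int_{1+\tau y<0}|1+\tau y|^qd\mu$, which has a fixed sign. The argument runs from $-\frac\pi2\sin\pi q$ at $-\infty$ to $0$ at $-1/a_*$.
- For $\tau>-1/a_*$, the function $\Delta$ is real and decreasing, with one simple zero. Passing above this zero contributes $-\pi$.
- The large arc contributes $\pi q$.

The number of zeros in the upper half plane is thus $\frac12\big(q-1+\frac12\sin\pi q\big)$. This is zero for $n=3$ and positive for every odd $n\ge5$, which proves Theorem 1. ∎

## Appendix B. Accuracy of the difference operators

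Throughout, $\zeta=\zeta_j$ and $s=z^2$. Implied constants are independent of $j$.

**Size of the flux.** Suppose that
$$gf=z\,Q(s)\prod_{i=1}^M\big(s-\zeta_{j+k_i}^2\big),\qquad M\le2r,$$
where the $k_i$ are bounded and $Q$ has degree $\mu$, with the coefficient of $s^l$ of size $O(\zeta^{2(\mu-l)})$. We claim that
$$\Phi_j(g,f)=O\big(\zeta^{n+1+M+2\mu}\big).\tag{B1}$$

Write $gf=\sum_ke_kz^{2k+1}$, so that $gf'+f\operatorname{div}g=\sum_k(n+2k+1)e_kz^{2k}$. The formula for sums of powers gives, for large $j$,
$$\Phi_j(g,f)=\sum_l\frac{B_l(1)}{l!}\,(z^ngf)^{(l)}(\zeta)+\sum_k(n+2k+1)\,\epsilon_ke_k .\tag{B2}$$
Each factor $z^2-\zeta_{j+k_i}^2$ and its derivatives are $O(\zeta)$ at $z=\zeta$. The first sum therefore obeys (B1).

In the second sum, $e_k=O(\zeta^{2(M+\mu-k)})$, and by (4) only terms with $2k\ge2r-1-n$ occur. Their exponent is at most $2M+2\mu+n+1-2r\le n+1+M+2\mu$. This proves (B1).

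**Size of the coefficients.** Let the grid functions $f$ and $g$ be bounded by 1. Then:

- $(\pi_jf)'(\zeta)=O(1)$.
- $\pi_{j+1}f-\pi_jf$ is $O(\zeta^{-r})$ times $\prod_{i=1}^r(s-\zeta_{j+i}^2)$.
- $\sigma_jg$ is a combination, with coefficients $O(\zeta^{-r})$, of polynomials consisting of $z$ times $r-1$ such factors.

By (B1) with $M=2r-1$ and $\mu=0$, the flux term in (6) is $O(\zeta^n)$. Hence all $G_{jk}$ and $\tilde G_{jk}$ are bounded. Equations (6) and (B2) also show that $G_{j,j+k}$ and $\tilde G_{j,j+k}$ are rational functions of $\zeta_j$ for large $j$.

**Errors on monomials.** We show that
$$E_m:=(Gz^{2m})_j-2m\zeta^{2m-1}=O(\zeta^{2m-1-2r}),\qquad \tilde E_m:=(\tilde Gz^{2m+1})_j-(2m+n+1)\zeta^{2m}=O(\zeta^{2m-2r}).\tag{B3}$$
By (5), $E_m=0$ for $m\le r$ and $\tilde E_m=0$ for $m<r$.

For any odd polynomial $g$ and even polynomial $f$, the definition of $\tilde G$ gives
$$\sum_{i\le j}\omega_i\big[g_i(Gf-f')_i+f_i(\tilde Gg-\operatorname{div}g)_i\big]=\Big(\sum_{i\le j<k}-\sum_{k\le j<i}\Big)\omega_ig_iG_{ik}f_k-\Phi_j(g,f).\tag{B4}$$
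The double sums involve only nodes within $r$ of $j$.

Let $m>r$. Take $g=z(s-\zeta^2)^{r-1}\in\mathcal P_-$, and let $f$ be $s^m$ minus its Taylor polynomial of degree $r$ about $s=\zeta^2$. Then $f=(s-\zeta^2)^{r+1}Q(s)$ with $\mu=m-r-1$. By (B1) and the boundedness of $G$, the right side of (B4) is $O(\zeta^{n+2m-1})$.

The left side is $\sum_{i\le j}\omega_iE_m(\zeta_i)\,\zeta_i(\zeta_i^2-\zeta^2)^{r-1}$. Since $\omega_iE_m(\zeta_i)$ is eventually rational, it either vanishes for large $i$ or behaves like $c\,\zeta_i^\gamma$ with $c\ne0$. If it vanishes, or if $\gamma<0$, the bound on $E_m$ is immediate. Otherwise the left side is asymptotic to
$$c\,\zeta^{\gamma+2r}\int_0^1x^{\gamma+1}(x^2-1)^{r-1}dx,$$
and the integral is nonzero. Hence $\gamma\le n+2m-1-2r$, which is the first bound in (B3).

For the second bound, let $m\ge r$ and take $f=(s-\zeta^2)^r\in\mathcal P_+$. Let $g/z$ be $s^m$ minus its Taylor polynomial of degree $r-1$. Now $M=2r$ and $\mu=m-r$, so the right side of (B4) is $O(\zeta^{n+2m+1})$. If $\omega_i\tilde E_m(\zeta_i)\sim c\,\zeta_i^\gamma$ with $c\neq0$ and $\gamma\ge0$, the left side is asymptotic to a nonzero multiple of $\zeta^{\gamma+2r+1}$. Thus $\gamma\le n+2m-2r$, which completes (B3).

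**Proof of Theorem 2(i).** For $j>r+1$, let
$$\Lambda_k(z)=\prod_{l\ne k}\frac{z^2-\zeta_l^2}{\zeta_k^2-\zeta_l^2}=\sum_{m=0}^{2r}\Lambda_{km}z^{2m},\qquad|l-j|\le r,\quad |k-j|\le r.$$
Its coefficients satisfy $\Lambda_{km}=O(\zeta^{2r-2m})$. Applying $G$ to $\Lambda_k$ and $\tilde G$ to $z\Lambda_k/\zeta_k$, we find from (B3) that
$$G_{jk}=\Lambda_k'(\zeta)+O(1/\zeta),\qquad\tilde G_{jk}=\operatorname{div}(z\Lambda_k/\zeta_k)(\zeta)+O(1/\zeta).$$
The polynomial $\Lambda_k$ is the ordinary Lagrange polynomial times $\prod_{l\ne k}(z+\zeta_l)/(\zeta_k+\zeta_l)$. At $z=\zeta$ this product is $1+O(1/\zeta)$, with derivative $O(1/\zeta)$. The derivative of the ordinary Lagrange polynomial at $\zeta$ is the centered coefficient, and (i) follows.

**Proof of Theorem 2(ii).** For the finitely many rows $j\le r+1$, expand $f$ and $g$ about $z=0$. Their Taylor polynomials of degree $2r$ are treated exactly, and the remainders contribute $O(h^{2r})$.

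For $j>r+1$, write $f=\bar f(s)$ and $g=z\,\bar g(s)$, and interpolate $\bar f$ and $\bar g$ on the $2r+1$ nodes of the stencil. By Newton's formula, the coefficient of $s^m$ in the interpolant of $\bar f$ is
$$O\Big(\sum_{k=m}^{2r}z_j^{2(k-m)}|\bar f^{(k)}|\Big),$$
with derivatives maximized over the stencil. The $s$ derivative of the interpolant at $z_j^2$ has error $O((hz_j)^{2r}|\bar f^{(2r+1)}|)$. The same statements hold for $\bar g$. Rescaling (B3) to spacing $h$, we bound the two errors in (ii) by
$$Ch^{2r}\sum_{k=r+1}^{2r+1}z_j^{2k-2r-1}|\bar f^{(k)}|\qquad\text{and}\qquad Ch^{2r}\sum_{k=r}^{2r+1}z_j^{2k-2r}|\bar g^{(k)}| .$$

No negative power of $z_j$ occurs. For $z_j\le1$, we use the standard bounds for even functions [20],
$$|\bar f^{(k)}(z^2)|\le C\sup_{[0,z]}|f^{(2k)}|,\qquad|\bar g^{(k)}(z^2)|\le C\sup_{[0,z]}|g^{(2k+1)}| .$$
For $z_j\ge1$, the chain rule gives
$$|\bar f^{(k)}|\le Cz^{-k}\sum_{l=1}^k|f^{(l)}|,\qquad|\bar g^{(k)}|\le Cz^{-k-1}\Big(|g/z|+\sum_{l=1}^k|g^{(l)}|\Big).$$
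The remaining power of $z_j$ is then $k-2r-1\le0$. In both cases (ii) follows. ∎
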